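\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HFKh}{\widehat{\mathrm{HFK}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fo}{\widehat{F}_{\circ}}
\newcommand{\Fb}{\widehat{F}_{\bullet}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Bh}{\widehat{B}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Twisting, convexity and knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Replace one crossing of a knot by $n$ half-twists to obtain a link $\cL_n$. We give a short proof of Lambert-Cole's theorem that $\HFKh(\cL_n)$ stabilizes as $n$ grows. The skein exact triangle makes the normalized rank of $\HFKh(\cL_n)$ a convex function of $n$, and a count of spanning trees bounds this function linearly. Hence the triangle splits for all but finitely many $n$, and the theorem follows by solving a linear recurrence. We also recover the applications of the theorem to positive mutants.
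\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Conway mutation can change the bigraded knot Floer homology of a knot \cite{OS-mutation}, although it preserves the $\delta$-graded groups \cite{Zib-symmetries}. Call a mutation \emph{positive} if no arc has to be reversed in order to orient the mutant. Lambert-Cole \cite{LC} proved a stabilization theorem for $\HFKh$ under twisting, and deduced that a positive mutation becomes invisible to the bigraded groups once enough twists are placed next to the mutation sphere.

The purpose of this paper is to give a short proof of that stabilization theorem. We also reprove its two applications. Up to small refinements, the three theorems below are due to Lambert-Cole, and they are numbered as in the arXiv version of \cite{LC}. Coefficients are always in $\FF=\FF_2$.

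The first application concerns the Kinoshita--Terasaka knot $KT$ and its positive mutant, the Conway knot $C$. Write $KT_n$ and $C_n$ for the results of inserting $n$ full twists in two parallel strands beside the mutation sphere.

\begin{theorem}
\label{thm:examples}
The pairs $(KT_n,C_n)$ form an infinite family of positive mutants, and
\begin{enumerate}
\item $KT_n$ is not isotopic to $C_n$ for any $n$,
\item $KT_n$ and $C_n$ are prime for every $n$, and
\item $\HFKh(KT_n)\cong\HFKh(C_n)$ as bigraded vector spaces for $|n|\gg0$.
\end{enumerate}
\end{theorem}

The last assertion is a special case of the second application.

\begin{theorem}
\label{thm:mutants}
Let $\cL'$ be a positive mutant of an oriented knot $\cL$. Form $\cL_n$ and $\cL'_n$ by inserting $n$ half-twists in two strands with parallel orientations just outside the mutation sphere. If $|n|\gg0$, then $\HFKh(\cL_n)\cong\HFKh(\cL'_n)$ as bigraded vector spaces, and the Seifert genus $g$ and concordance invariant $\tau$ satisfy
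\[
g(\cL_{2n})=g(\cL'_{2n}),\qquad \tau(\cL_{2n})=\tau(\cL'_{2n}).
\]
\end{theorem}

We now state the main theorem. The group $\HFKh_m(\cL,j)$ is the summand in Maslov grading $m$ and Alexander grading $j$. The shift $[i,s]$ lowers the Maslov grading by $i$ and the Alexander grading by $s$, and $[i]$ means $[i,0]$.

\begin{theorem}
\label{thm:stabilization}
Fix a positive crossing of an oriented knot $\cL_1$. For $n\in\ZZ$, let $\cL_n$ be the link with $n$ half-twists in place of this crossing.
\begin{enumerate}
\item There is a constant $\kappa>0$ such that, for all integers $n,m,j$,
\begin{align}
\label{eq:up}
\HFKh_m(\cL_n,j)&\cong\HFKh_m(\cL_{n+2},j+1) &&\text{if } |j+\tfrac n2|>\kappa,\\
\label{eq:down}
\HFKh_m(\cL_n,j)&\cong\HFKh_{m-2}(\cL_{n+2},j-1) &&\text{if } |j-\tfrac n2|>\kappa.
\end{align}
In particular, given any $k>0$, for $n\gg0$ we have \eqref{eq:up} for all $j\geq-k$ and \eqref{eq:down} for all $j\leq k$. For $n\ll0$ the same holds with the two ranges exchanged.

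\item There are an odd integer $k>0$ and bigraded vector spaces $\Fo,\Fb,\Ah,\Bh$ such that, for every odd $n=k+2N\geq k$,
\begin{align*}
\HFKh(\cL_n)\cong{}&\Fo[2N,N]\oplus\bigoplus_{i=-N}^{0}\Ah[2N+2i,N+2i]\\
&\oplus\bigoplus_{i=-N+1}^{0}\Bh[2N+2i-1,N+2i-1]\oplus\Fb[0,-N].
\end{align*}
Here $\Fb$ lies in positive Alexander gradings, $\Fo$ lies in negative Alexander gradings, and $\Ah,\Bh$ lie in Alexander grading $0$.

\item For even $n$ with $|n|\gg0$,
\[
\HFKh(\cL_n)\cong\HFKh(\cL_{n+1})\oplus\HFKh(\cL_{n-1})[1].
\]
\end{enumerate}
\end{theorem}

This statement corrects two indexing slips in the arXiv version of \cite{LC}. There the ranges in Part (1) are not exchanged for negative $n$, and Part (2) has $n-k$ in place of $N=(n-k)/2$. The torus knots $T(2,n)$, of genus $(|n|-1)/2$, show that both corrections are necessary.

The proof in \cite{LC} builds a Heegaard diagram for each $\cL_n$, follows the gradings of its generators through a Dehn twist, and identifies moduli spaces of holomorphic disks in successive diagrams. Separate arguments then determine the two absolute grading shifts. Azarpendar obtained stabilization in extremal Alexander gradings for twists on more strands, first by the same method \cite{Aza23} and then by bordered Floer homology \cite{Aza25}. The latter paper also uses immersed curves to show that the rank is eventually linear in the number of full twists. General gluing formulas that apply to two-strand twisting are given in \cite{Zib-peculiar,Eft}, and Lobb \cite{Lobb} had earlier proved stabilization for Khovanov--Rozansky homology.

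In \cite{LC}, stabilization is used to show that the skein exact triangle for $(\cL_{n+1},\cL_{n-1},\cL_n)$ eventually splits. Our proof runs in the opposite direction. The failure of this triangle to split is measured by the second difference of the normalized rank of $\HFKh(\cL_n)$, and a convex sequence of integers with linear growth has only finitely many nonzero second differences. This gives the splitting directly (Lemma \ref{lem:split}). The Poincar\'e polynomials then obey a linear recurrence, from which Theorem \ref{thm:stabilization} is read off, absolute gradings included. No chain complexes are compared. The only inputs are the skein triangle, which \cite{LC} also uses, and the fact that the rank of $\HFKh$ is at most the number of Kauffman states.

\subsection{Acknowledgements}

Several ideas are taken from \cite{LC}: testing the skein triangle for splitting by counting ranks, placing two mutants in related skein triples by a flype, and comparing their $\tau$ invariants by monotonicity and saddle moves. Bounding $\tau$ in a twist family by splitting off a torus link is an idea found in Van Cott's work \cite{VanCott}.

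%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twisting and the skein triangle}
\label{sec:twisting}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\cL_n$ is as in Theorem \ref{thm:stabilization}. It contains the braid $\sigma^n$, where $\sigma$ is a positive crossing of two upward strands. Thus $\cL_n$ is a knot for odd $n$ and a two-component link for even $n$, and $(\cL_{n+1},\cL_{n-1},\cL_n)$ is an oriented skein triple for every $n$.

\subsection{Knot Floer homology}

For links we use the single Alexander grading and the integer Maslov grading of \cite{OSS}, as does \cite{LC}. We need two standard theorems. Let $V$ be the four-dimensional bigraded vector space with generators in bigradings $(m,j)=(0,1)$, $(-1,0)$, $(-1,0)$ and $(-2,-1)$.

\begin{theorem}[{Skein exact triangle \cite{OS-HFK}, \cite[Chapter 9]{OSS}}]
\label{thm:skein}
Let $(J_+,J_-,J_0)$ be an oriented skein triple. Put $E=\HFKh(J_0)$ if the two strands at the crossing belong to one component of $J_+$, and $E=\HFKh(J_0)\otimes V$ otherwise. There is an exact sequence
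\[
\cdots\to E_{m,j}\to\HFKh_m(J_+,j)\xrightarrow{\ \phi\ }\HFKh_m(J_-,j)\to E_{m-1,j}\to\cdots.
\]
\end{theorem}

A checkerboard coloring of a knot diagram determines a \emph{black graph}, with a vertex for each black region and an edge for each crossing. The spanning trees of this graph correspond to the Kauffman states of the diagram \cite{Kauffman}.

\begin{theorem}[{Kauffman states \cite[Theorem 1.2]{OS-alternating}}]
\label{thm:states}
For any diagram of a knot $K$, the group $\HFKh(K)$ is the homology of a complex with one generator for each Kauffman state. In particular, $\dim\HFKh(K)$ is at most the number of spanning trees of the black graph.
\end{theorem}

\subsection{Poincar\'e polynomials}

For a finite-dimensional bigraded vector space $M$, write $p(M)=\sum_{m,j}\dim M_{m,j}\,q^mt^j$. Set
\[
x=t^{1/2},\qquad y=q^{-1}t^{-1/2},
\]
so that $xy=q^{-1}$ and $p(V)=(x+y)^2$. For a link $J$ with $\ell$ components, define
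\[
P(J)=(x+y)^{2-\ell}\,p\bigl(\HFKh(J)\bigr).
\]
This normalization merges the two cases of Theorem \ref{thm:skein}.

\begin{lemma}
\label{lem:defect}
If $(J_+,J_-,J_0)$ is a skein triple and $J_\pm$ have $\ell$ components, then
\[
P(J_+)-(x+y)P(J_0)+xy\,P(J_-)=(x+y)^{2-\ell}(1+xy)\,p(\im\phi).
\]
\end{lemma}

\begin{proof}
Exactness gives $E\cong\ker\phi\oplus(\coker\phi)[1]$, so
\[
p(E)=p\bigl(\HFKh(J_+)\bigr)+xy\,p\bigl(\HFKh(J_-)\bigr)-(1+xy)\,p(\im\phi).
\]
The link $J_0$ has $\ell+1$ components in the first case of Theorem \ref{thm:skein} and $\ell-1$ in the second. In both cases $(x+y)^{2-\ell}p(E)=(x+y)P(J_0)$.
\end{proof}

\subsection{Convexity of the rank}

Let $r_n$ be the value of $P(\cL_n)$ at $x=y=1$. It equals $\dim\HFKh(\cL_n)$ for even $n$ and $2\dim\HFKh(\cL_n)$ for odd $n$.

\begin{lemma}
\label{lem:linear}
There is a constant $D$ such that $r_n\leq D|n|$ for all odd $n$.
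\end{lemma}

\begin{proof}
Color the diagram of $\cL_n$ so that the regions to the left and right of $\sigma^n$ are black. The crossings of $\sigma^n$ give $|n|$ edges of the black graph with the same endpoints, and a spanning tree contains at most one of them. The number $e$ of other edges does not depend on $n$. So there are at most $2^e(|n|+1)$ spanning trees, and by Theorem \ref{thm:states} we can take $D=2^{e+2}$.
\end{proof}

Let $\phi_n\colon\HFKh(\cL_{n+1})\to\HFKh(\cL_{n-1})$ be the map in the skein triangle for $(\cL_{n+1},\cL_{n-1},\cL_n)$.

\begin{lemma}
\label{lem:split}
For all but finitely many $n\in\ZZ$, the map $\phi_n$ is zero, and hence
\begin{equation}
\label{eq:recurrence}
P(\cL_{n+1})-(x+y)P(\cL_n)+xy\,P(\cL_{n-1})=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $d_n=r_{n+1}-r_n$. Setting $x=y=1$ in Lemma \ref{lem:defect} gives
\begin{equation}
\label{eq:convex}
d_n-d_{n-1}=2^{3-\ell}\rk\phi_n,
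\end{equation}
where $\ell\leq2$ is the number of components of $\cL_{n+1}$. Thus $d_n$ is nondecreasing, and so $r_m\geq r_n+(m-n)d_n$ for all integers $m,n$. Divide by $|m|$ and let $m\to\pm\infty$ through odd values. By Lemma \ref{lem:linear}, we obtain $|d_n|\leq D$ for every $n$. Summing \eqref{eq:convex} now gives $\sum_{n\in\ZZ}\rk\phi_n\leq D$. Finally, Lemma \ref{lem:defect} gives \eqref{eq:recurrence} whenever $\phi_n=0$.
\end{proof}

\subsection{Stabilization}

It remains to solve the recurrence.

\begin{proof}[Proof of Theorem \ref{thm:stabilization}]
Write $p_n=p(\HFKh(\cL_n))$. Add the equations \eqref{eq:recurrence} at $n+1$, $n$ and $n-1$, with weights $1$, $x+y$ and $xy$. The terms $P(\cL_{n\pm1})$ cancel. The three remaining links have the same number of components, so we can divide by the normalizing factor to get
\begin{equation}
\label{eq:two-step}
p_{n+2}-(x^2+y^2)\,p_n+x^2y^2\,p_{n-2}=0\qquad\text{for }|n|\gg0.
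\end{equation}

For Part (1), set
\[
X_n=p_{n+2}-x^2p_n,\qquad Y_n=p_{n+2}-y^2p_n.
\]
Equation \eqref{eq:two-step} says that $X_n=y^2X_{n-2}$ and $Y_n=x^2Y_{n-2}$ for $|n|\gg0$. Hence $y^{-n}X_n$ and $x^{-n}Y_n$ take only finitely many values as $n$ ranges over $\ZZ$. The exponents of $t$ in $X_n$ therefore lie within a fixed distance of $-n/2$, and those in $Y_n$ lie within a fixed distance of $n/2$. Since $x^2=t$ and $y^2=q^{-2}t^{-1}$, the vanishing of the coefficient of $q^mt^{j+1}$ in $X_n$ is \eqref{eq:up}, and the vanishing of the coefficient of $q^{m-2}t^{j-1}$ in $Y_n$ is \eqref{eq:down}. This proves Part (1), whose last two sentences hold for $|n|>2(k+\kappa)$.

For Part (2), choose an odd $k>2\kappa$ such that \eqref{eq:two-step} holds for all $n\geq k$. Let $\Fo$, $\Ah$ and $\Fb$ be the parts of $\HFKh(\cL_k)$ in negative, zero and positive Alexander gradings, and define $\Bh$ by $\Bh[1]=\HFKh(\cL_{k+2},0)$. The right side of the formula in Part (2) has Poincar\'e polynomial
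\[
Q_N=y^{2N}p(\Fo)+\frac{x^{2N+2}-y^{2N+2}}{x^2-y^2}\,p(\Ah)
+xy\,\frac{x^{2N}-y^{2N}}{x^2-y^2}\,p(\Bh)+x^{2N}p(\Fb).
\]
This is a linear combination of $x^{2N}$ and $y^{2N}$ with coefficients independent of $N$, so it satisfies the same second-order recurrence as $p_{k+2N}$. It suffices to compare two initial values. We have $Q_0=p_k$ by definition, and
\[
Q_1=y^2\,p(\Fo\oplus\Ah)+xy\,p(\Bh)+x^2\,p(\Ah\oplus\Fb).
\]
These three terms are the parts of $p_{k+2}$ in negative, zero and positive Alexander gradings, by \eqref{eq:down} for $j\leq0$, the definition of $\Bh$, and \eqref{eq:up} for $j\geq0$, respectively. So $Q_1=p_{k+2}$.

For Part (3), note that $\cL_{n+1}$ is a knot when $n$ is even. The claim is then Theorem \ref{thm:skein} with $E=\HFKh(\cL_n)$ and $\phi_n=0$.
\end{proof}

\begin{remark}
Lemma \ref{lem:linear} can be replaced by Manolescu's unoriented skein triangle \cite{Manolescu}. This is an ungraded exact triangle among the groups $\HFKh$ of a link and its two smoothings at a crossing, where the group of an $\ell$-component link is tensored with $(\FF^2)^{\otimes(\ell_{\max}-\ell)}$. Apply it to $\cL_{n+1}$, $\cL_n$ and the unoriented smoothing $\cL_\infty$, which does not depend on $n$. It shows that $|d_n|$ is at most the value of $P(\cL_\infty)$ at $x=y=1$.

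When $\cL_1$ is a knot, it follows that Lemma \ref{lem:split} has at most $2\dim\HFKh(\cL_\infty)$ exceptions. This is sharp for $\cL_n=T(2,n)$, where the exceptions are $n=\pm1$. The bound on $|d_n|$ also holds when $\cL_1$ is a link, and \eqref{eq:convex} again forces $\phi_n=0$ for $|n|\gg0$. So Theorem \ref{thm:stabilization} holds, with the same proof, for every link $\cL_1$ whose two strands at the chosen crossing belong to one component.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications to positive mutants}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\cL_n$ and $\cL'_n$ are as in Theorem \ref{thm:mutants}. They are knots for even $n$ and two-component links for odd $n$, so Section \ref{sec:twisting} applies to each family after shifting the index by one.

The curve on the mutation sphere that encircles the two twisted strands separates the incoming endpoints from the outgoing ones. We may therefore draw the tangle $\cT$ inside the sphere in a vertical cylinder, with two strands entering at the bottom and two leaving at the top, so that $\cL_n$ is obtained by replacing $\cT$ with $\cT\sigma^n$. Up to isotopy, a mutation involution is determined by its permutation of the four endpoints. Hence the positive mutation is the rotation by $\pi$ about the axis of the cylinder, and $\cL'_n$ contains $\cT'\sigma^n$, where $\cT'$ is the rotated tangle.

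A flype gives isotopies $\sigma^{\pm1}\cT'\simeq\cT\sigma^{\pm1}$ and $\sigma^{\pm1}\cT\simeq\cT'\sigma^{\pm1}$ of oriented tangles. Inserting a crossing on the side of the tangle away from the twists thus shows that
\begin{equation}
\label{eq:mixed}
(\cL_{n+1},\cL_{n-1},\cL'_n)\quad\text{and}\quad(\cL'_{n+1},\cL'_{n-1},\cL_n)
\end{equation}
are also skein triples.

\subsection{Bigraded groups}

We begin with the first assertion of Theorem \ref{thm:mutants} and then deduce Theorem \ref{thm:examples}.

\begin{theorem}
\label{thm:bigraded}
If $|n|\gg0$, then $\HFKh(\cL_n)\cong\HFKh(\cL'_n)$ as bigraded vector spaces.
\end{theorem}

\begin{proof}
The right side in Lemma \ref{lem:defect} has nonnegative coefficients when $\ell\leq2$. Apply this to the first triple in \eqref{eq:mixed}, and then use Lemma \ref{lem:split}. For $|n|\gg0$ we get the coefficientwise inequality
\[
(x+y)P(\cL'_n)\leq P(\cL_{n+1})+xy\,P(\cL_{n-1})=(x+y)P(\cL_n).
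\]
Exchanging the two families gives the opposite inequality, so $P(\cL_n)=P(\cL'_n)$. The two links have the same number of components, and the theorem follows.
\end{proof}

We recall the tangle description of $KT$ used to define the examples in \cite[Section 3.1]{LC}. Write $+$ for the horizontal sum of tangles and $*$ for vertical stacking. The mutation sphere $S_1$ divides $KT$ into
\[
T_1=[-\tfrac13]+[\tfrac12]\qquad\text{and}\qquad T_2=[2]*R,\quad\text{where }R=[\tfrac13]+[-\tfrac12].
\]
Each $KT_n$ and $C_n$ is a union of these same two tangles, with a different gluing map.

The tangle $T_1$ has an unknotted arc $a_1$ joining its right endpoints, and an arc $a_2$, knotted as a trefoil, joining its left endpoints. In the same way, $R$ has an unknotted arc $c_1$ and a knotted arc $c_2$. One arc $b_1$ of $T_2$ joins the top endpoints and misses $R$. The other arc $b_2$ joins the bottom endpoints and contains both $c_1$ and $c_2$.

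The next proposition replaces the Cochran--Ruberman tangle invariants and the computer verification of hyperbolicity used in \cite{LC}. It relies on the characteristic splitting theorem of Bonahon and Siebenmann \cite{BS}, in the following form. For a prime knot $K$, regard $(S^3,K)$ as an orbifold with cone angle $\pi$ along $K$. Then there is, up to isotopy, a unique minimal family of disjoint incompressible tori and Conway spheres that cuts this orbifold into Seifert fibered or atoroidal pieces.

\begin{proposition}
\label{prop:distinct}
Let $K$ be any knot obtained by gluing $T_1$ to $T_2$, and let $K'$ be its positive mutant along $S_1$. Then $K$ and $K'$ are prime, and they are not isotopic, even as unoriented knots.
\end{proposition}

\begin{proof}
The spheres $S_1$ and $S_2=\partial R$ cut $(S^3,K)$ into three Montesinos pieces: $T_1$, $R$ and $T_2\smallsetminus R$. These are Seifert fibered orbifolds. The double branched covers of the first two fiber over a disk with cone points of orders $2$ and $3$, and that of the third fibers over an annulus with one cone point of order $2$. Each cover is irreducible, has incompressible boundary, and has a unique Seifert fibration up to isotopy. The boundary fibers for $T_1$ and $R$ cover the vertical circle separating left endpoints from right, and those for $T_2\smallsetminus R$ cover the horizontal circles separating top from bottom.

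In particular, the fibers do not match over $S_2$. On $S_1$, one circle separates $\partial a_1$ from $\partial a_2$ and the other separates $\partial b_1$ from $\partial b_2$. These partitions differ because $K$ is connected, so the fibers do not match over $S_1$ either. Thus the double branched cover of $K$ is irreducible, and the lifts of $S_1$ and $S_2$ are its JSJ tori. Since only the unknot has double branched cover $S^3$ \cite{Waldhausen}, the knot $K$ is prime. Moreover, $S_1\cup S_2$ is its characteristic family, because omitting a sphere leaves a piece that is neither Seifert fibered nor atoroidal, as one sees in the cover. The same applies to $K'$.

Any homeomorphism $(S^3,K)\to(S^3,K')$ can therefore be isotoped to preserve the union of the two balls containing $T_1$ and $R$. It then permutes $a_1,a_2,c_1,c_2$, sends knotted arcs to knotted arcs, and preserves their cyclic order up to reversal. Along $K$ this order has the form $(a_i,a_j,c_k,c_l)$, since $c_1$ and $c_2$ both lie on $b_2$. The positive mutation exchanges the places of $a_1$ and $a_2$ and reverses no arc, so along $K'$ the order is $(a_j,a_i,c_k,c_l)$. The knotted arcs $a_2$ and $c_2$ are adjacent in exactly one of these two cyclic orders. Hence no such homeomorphism exists.
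\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Take $\cL=KT$, so that $KT_n=\cL_{2n}$ and $C_n=\cL'_{2n}$. Parts (1) and (2) follow from Proposition \ref{prop:distinct}, and Part (3) follows from Theorem \ref{thm:bigraded}. By Theorem \ref{thm:stabilization}(2), the Alexander gradings that support $\HFKh(KT_n)$ are unbounded as $n\to\infty$. So the family contains infinitely many knot types.
\end{proof}

\subsection{The concordance invariant $\tau$}

We use three properties of $\tau$ from \cite{OS-4ball}. It is additive under connected sum. It changes by at most $h$ across a connected oriented cobordism of genus $h$. Finally, $\tau(T(2,2n+1))$ equals $n$ for $n\geq0$ and $n+1$ for $n<0$.

\begin{theorem}
\label{thm:tau}
If $|n|\gg0$, then $\tau(\cL_{2n})=\tau(\cL'_{2n})$.
\end{theorem}

\begin{proof}
Put $u_n=\tau(\cL_{2n})-n$ and $u'_n=\tau(\cL'_{2n})-n$. In a skein triple, each of $J_\pm$ differs from $J_0$ by one oriented saddle. Using \eqref{eq:mixed}, we see that each of the knots $\cL_{2n}$, $\cL'_{2n}$, $\cL_{2n+2}$, $\cL'_{2n+2}$ differs from $\cL_{2n+1}$ by one saddle. Any two of them are thus joined by a cobordism of genus one, and
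\begin{equation}
\label{eq:interlace}
\max(u_{n+1},u'_{n+1})\leq\min(u_n,u'_n).
\end{equation}

Two saddles, one along each side of $\sigma^{2n}$, turn $\cL_{2n}$ into the split union of $\cL$ and $T(2,2n)$. Two more turn this into $\cL\mathbin{\#}T(2,2n+1)$. The resulting cobordism has genus two, so $|u_n-\tau(\cL)|\leq3$ for all $n$. The integers $u_n$ are thus bounded and nonincreasing, hence constant for $n\gg0$ and for $n\ll0$. Since \eqref{eq:interlace} gives $u_{n+1}\leq u'_n\leq u_{n-1}$, we have $u'_n=u_n$ for $|n|\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mutants}]
Theorems \ref{thm:bigraded} and \ref{thm:tau} give the assertions about $\HFKh$ and $\tau$. The genera agree because $g(K)=\max\{j:\HFKh(K,j)\neq0\}$ for every knot $K$ \cite{OS-genus}.
\end{proof}

\end{document}
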